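# Resonant dynamics of the three-dimensional H atom in an elliptically polarized microwave field: unstable wavepackets and secular chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three-dimensional hydrogen atom driven by elliptically polarized microwaves is studied analytically at every $s:1$ resonance with $s\ge2$. All stationary electronic ellipses with nonzero resonant coupling lie in the polarization plane, and only one pair of them, rotating with the field, is stable. The counter-rotating ellipses, which carry nonspreading wavepackets in the two-dimensional model, are unstable for every ellipticity. We give their growth rate in closed form and show that semiclassical packets placed on them spread. We also prove that the slow motion of the ellipse contains Smale horseshoes and has no second analytic integral, for all ellipticities outside a discrete set.

---

Experiments on the microwave ionization of excited hydrogen [1] made the driven Rydberg atom a standard system for comparing classical and quantum dynamics. A resonance island can lock the electron to the field and so support a wavepacket that does not spread. Such packets were predicted for circular [2] and linear [3] polarization and later observed in lithium [4] (for a review see [5]).

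For elliptical polarization, Sacha and Zakrzewski treated the 1:1 resonance [6] and the 2:1 resonance [7] with the electron confined to the polarization plane. The slow motion of the Kepler ellipse then has one degree of freedom and can be quantized semiclassically. At the 2:1 resonance they found packets moving on ellipses in both senses, and they displayed one that rotates against the field. They left open whether this picture holds for the real atom.

With Delande they later studied the three-dimensional slow motion numerically, and observed mixed regular and chaotic dynamics at the 1:1 and 2:1 resonances [8]. The analytic studies of resonant orbits closest to ours concern planar problems [9,10]. We know of no proof of chaos in the three-dimensional slow motion, and of no determination of which planar packets survive in space.

This report treats both questions for all $s\ge2$. The main new ingredient is a Bessel function inequality. It shows that small out-of-plane oscillations are reflected when the ellipse passes along a planar separatrix, and a known criterion then gives horseshoes.

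We measure lengths in units of $n^2$ and times in units of $n^3$, where $n$ is the resonant principal quantum number. The Kepler frequency is then 1, the microwave frequency is $s$, and $\hbar=1/n$. The Hamiltonian is

$$H=\frac{\mathbf p^2}{2}-\frac1r+F\,(x\cos st+\alpha y\sin st),\qquad \mathbf r\in\mathbb R^3, \tag{1}$$

where $F$ is the scaled amplitude and $\alpha$ is the ellipticity.

Let $J$ be the principal action and $\theta$ its conjugate angle. Let $\mathbf P$ point to the pericenter, let $\mathbf N$ be a unit normal to the orbit, and put $\mathbf Q=\mathbf N\times\mathbf P$. The angular momentum is $L\mathbf N$, where $L$ may have either sign. For $J=1$ the $s$th harmonic of the Kepler motion is $2(A\mathbf P\cos s\theta+B\mathbf Q\sin s\theta)$, with

$$A=\frac{\mathcal J_s'(se)}{s},\qquad B=\frac{L\,\mathcal J_s(se)}{se},\qquad e=\sqrt{1-L^2}. \tag{2}$$

Here $\mathcal J_s$ is the Bessel function. For $|L|<1$, $A$ is positive and even in $L$, while $B$ is odd and has the sign of $L$.

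Averaging over the nonresonant terms gives, with $\hat\theta=\theta-t$,

$$\mathcal H_r=-\frac1{2J^2}-J+F\,\Gamma\cos(s\hat\theta-\beta),\qquad
\Gamma\exp(i\beta)=J^2(A\mathbf P+iB\mathbf Q)\cdot(\hat{\mathbf x}-i\alpha\hat{\mathbf y}), \tag{3}$$

where $A$ and $B$ are evaluated at $L/J$. The center of the resonance island is $J=1$, $s\hat\theta=\beta$. There the ellipse evolves under the *secular Hamiltonian* $F\Gamma$, taken at $J=1$. This is the Born–Oppenheimer reduction used in [6–8], and we justify it below.

The secular phase space is $S^2\times S^2$, and $\Gamma^2$ is analytic on it. Since $s\ge2$, $\Gamma$ vanishes on circular orbits. The secular motion is integrable for $\alpha=0$, where $L_x$ is conserved, and for $\alpha=1$, where $L_z$ is conserved. We prove the following for every $s\ge2$ and $0<\alpha<1$.

**(I)** *Every secular equilibrium with $\Gamma>0$ lies in the polarization plane. Exactly four of them rotate with the field. Two have their major axis along $x$; they are the global maxima of $\Gamma$ and are stable. Two have their major axis along $y$ and are saddle-centers. Every counter-rotating equilibrium is unstable against tilting, with growth rate*

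$$\lambda=F\,\frac{\sqrt{\alpha A|B|}}{|L|}. \tag{4}$$

**(II)** *There is a set $\mathcal E_s\subset(0,1)$, with no accumulation point except possibly $1$, with the following property. If $\alpha\notin\mathcal E_s$, every level of $\Gamma$ slightly below that of the saddle-centers contains a transverse homoclinic orbit, and hence a horseshoe. The secular flow then has positive topological entropy and no analytic integral independent of $\Gamma$. In particular, this holds for all sufficiently small $\alpha>0$.*

**(III)** *For small $F$, exact solutions of (1) follow every orbit of such a horseshoe to accuracy $F^{1/4}$, for a time $c_0F^{-1}\ln(1/F)$ with some $c_0>0$. Each counter-rotating equilibrium that is nondegenerate within the plane continues to an exact periodic orbit with out-of-plane exponent $\lambda+O(F^2)$. In the limit $n\to\infty$, every wavepacket of coherent-state size centered on that orbit spreads, in the sense of Eq. (20).*

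We begin with the properties of $A$ and $B$ on $0<L<1$. Write $D=L\,d/dL$ and $\tau=sL^3$. Bessel's equation gives

$$e^2DA=L^2A-\tau B,\qquad e^2DB=B-\tau A. \tag{5}$$

Define

$$\rho=\frac AB,\qquad T=\tau\rho,\qquad k=\frac{T(1-\rho^{-2})}{e^2},\qquad \psi=k(1+T)-T .$$

From (5),

$$D\ln\rho=k-1,\qquad DT=(2+k)T,\qquad Dk=\frac{2\psi}{e^2}+k(2-k),$$

and therefore

$$D\psi=\Big[\frac{2(1+T)}{e^2}+2-k\Big]\psi+k^2T. \tag{6}$$

The power series of $\mathcal J_s$ gives $\rho=1+O(e^2)$ as $L\to1$, so $k$ and $\psi$ stay bounded there.

If $\rho\le1$ at some point, then $k\le0$ and $\rho$ decreases from that point on. This contradicts $\rho\to1$, so $\rho>1$ and $k>0$.

Since $k<T/e^2$, the bracket in (6) exceeds $2/e^2$. If $\psi\ge0$ at some point, then afterwards $\psi>0$ and $D\psi>2\psi/e^2$. This would make $\psi$ unbounded as $L\to1$. Hence $\psi<0$, and we have

$$\rho>1,\qquad 0<k<\frac{T}{1+T},\qquad D\rho<0. \tag{7}$$

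The first of these inequalities is classical [11]. Comparison arguments for Riccati equations are a standard source of such bounds [12].

Next consider, for $0\le\alpha<1$, the functions

$$f=A+\alpha B,\qquad g=B+\alpha A .$$

They satisfy $f^2-g^2=(1-\alpha^2)(A^2-B^2)>0$ for $|L|<1$. We claim that each has exactly one stationary point in $(0,1)$, a nondegenerate maximum. (For $\alpha=0$ this is also shown in [10].)

By (7), $DA/A<DB/B$. At a stationary point of $f$ we have $DA=-\alpha DB$, which forces $DB>0$. Differentiating (5) gives at that point

$$e^2D^2f=[\alpha e^2-(1-\alpha^2)\tau]\,DB-L^2A-3\alpha B .$$

This is negative because $e^2DB<B$.

At a stationary point of $g$ we have $DB=-\alpha DA$, which forces $DA<0\le DB$. Then (5) gives $\tau A\le B$, so $\tau<1$ and $e^2|DA|<B$. Also $|DA|/A=1-k-DB/B<1$, so $\tau|DA|<B$. Hence

$$e^2D^2g=[\alpha e^2+(1-\alpha^2)\tau]\,|DA|-\alpha L^2A-3B<-B .$$

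Both functions increase for small $L>0$ and vanish at $L=1$, so the claim follows. Call the maxima $L_f$ and $L_g$. At $L_g$ we have $Df=(1-\alpha^2)DA<0$, so $L_f<L_g$.

We can now locate the secular equilibria for $0<\alpha<1$. Write $\exp(-i\beta)(A\mathbf P+iB\mathbf Q)=\mathbf u+i\mathbf v$ with real vectors $\mathbf u,\mathbf v$. Where $\Gamma>0$, a small rotation $\boldsymbol\xi$ of the ellipse changes $\Gamma$ by

$$\boldsymbol\xi\cdot(\mathbf u\times\hat{\mathbf x}+\alpha\,\mathbf v\times\hat{\mathbf y})=\boldsymbol\xi\cdot(-\alpha v_z,\;u_z,\;\alpha v_x-u_y).$$

At an equilibrium, therefore, $u_z=v_z=0$. This means $P_z=BQ_z=0$, so the orbit lies in the polarization plane. The argument includes straight-line orbits.

Near that plane it is convenient to use Delaunay variables with $x$ as the polar axis. Put $M=L_x$ and $c=M/L$, and define

$$\mathbf e_1=\big(\sqrt{1-c^2},\;c\sin\Phi,\;-c\cos\Phi\big),\qquad \mathbf e_2=(0,\cos\Phi,\sin\Phi).$$

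Then $\mathbf N=\mathbf e_1\times\mathbf e_2$ and $\mathbf P=\mathbf e_1\cos\phi+\mathbf e_2\sin\phi$. For $0<|L|<1$ and $|c|<1$, the pairs $(\phi,L)$ and $(\Phi,M)$ are canonical. The planar model is the invariant surface $\Phi=M=0$, on which $L>0$ means rotation with the field. Equation (3) becomes

$$\Gamma^2=C_{11}(1-c^2)+2\alpha AB\sqrt{1-c^2}\cos\Phi+\alpha^2\big(C_{11}c^2\sin^2\Phi+C_{12}\,c\sin2\Phi+C_{22}\cos^2\Phi\big), \tag{8}$$

with

$$C_{11}=A^2\cos^2\phi+B^2\sin^2\phi,\qquad C_{22}=A^2+B^2-C_{11},\qquad C_{12}=(A^2-B^2)\sin\phi\cos\phi .$$

To second order in $(\Phi,M)$,

$$\Gamma^2=f^2\cos^2\phi+g^2\sin^2\phi-\mu M^2-\alpha\nu\Phi^2+\frac{2\alpha^2C_{12}}{L}M\Phi, \tag{9}$$

where

$$\mu=\frac{C_{11}+\alpha AB}{L^2},\qquad \nu=AB+\alpha C_{22}.$$

Since $f^2>g^2$, an equilibrium with $\Gamma>0$ has either $\sin\phi=0$ and $df/dL=0$, or $\cos\phi=0$ and $dg/dL=0$. Neither derivative vanishes at $L=0$. For $L>0$ we obtain the planar maxima $L=L_f$, $\phi=0,\pi$, and the planar saddles $L=L_g$, $\phi=\pm\pi/2$.

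At an equilibrium of either type, the part of $\Gamma$ quadratic in $(\Phi,M)$ is, respectively,

$$-\frac{\operatorname{sgn}f}{2}\Big(\frac{A}{L^2}M^2+\alpha B\Phi^2\Big)\qquad\text{or}\qquad-\frac{\operatorname{sgn}g}{2}\Big(\frac{B}{L^2}M^2+\alpha A\Phi^2\Big). \tag{10}$$

In both cases the squared out-of-plane frequency is $F^2\alpha AB/L^2$. For $L>0$ the forms (10) are negative definite. For $L<0$ they are indefinite, and the growth rate is (4). The two points at $L_f$ are thus the only local maxima of $\Gamma$. They are nondegenerate, hence stable, and the points at $L_g$ are saddle-centers. This proves (I).

The instability has a simple origin. Turning an ellipse with $\phi=0$ about its major axis by an angle $\Phi$ gives $\Gamma=|A+\alpha B\cos\Phi|$. A counter-rotating orbit ($B<0$) sits at the minimum of this function, even when it is a maximum within the plane.

The proof of (II) needs one more inequality. Let the subscript $m$ denote values at the maximum of $B$ on $(0,1)$. We claim that

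$$L^2AB>L_m^2A_mB_m\qquad\text{whenever } L>L_m \text{ and } A(L)\ge B_m. \tag{11}$$

Put $q=L/L_m$ and $\sigma=\rho_m^{-2}$. At $L_m$, Eq. (5) gives $T=1$, so (7) gives $k<1/2$. This reads

$$L_m^2<2\sigma-1 .$$

It follows that $\rho_m<\sqrt2$, and that $e^2>\rho_m^2-1$ for $q\le\rho_m$.

Suppose first that $q\ge\rho_m$. Then $A\ge B_m$ and $B=A/\rho>B_m/\rho_m$. Hence $L^2AB>L_m^2\rho_mB_m^2$, which is (11).

Now let $1\le q\le\rho_m$. By (5), and because $\rho+\rho^{-1}$ decreases with $L$,

$$D\ln(L^2AB)=1+\frac{2-\tau(\rho+\rho^{-1})}{e^2}\ \ge\ G:=1+\frac{\mathcal N}{e^2},\qquad \mathcal N=2-(1+\sigma)q^3. \tag{12}$$

On this interval $\mathcal N\le1-\sigma$, $D\mathcal N\le-3$, $D^2\mathcal N<0$ and $(1-\sigma)/e^2<1$. Therefore

$$D^2G=\frac{D^2\mathcal N}{e^2}+\frac{4L^2D\mathcal N}{e^4}+\frac{4L^2(1+L^2)\mathcal N}{e^6}<\frac{-12L^2+8L^2}{e^4}<0 ,$$

so $G$ is concave in $\ln q$. At the ends of the interval,

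$$G|_{q=1}>2-\sigma>0,\qquad G|_{q=\rho_m}>1-\frac{\rho_m^3+\rho_m-2}{\rho_m^2-1}=1-\rho_m-\frac2{\rho_m+1}.$$

The sum of the two end values exceeds

$$(\rho_m-1)\Big[\frac{\rho_m+1}{\rho_m^2}-\frac{\rho_m}{\rho_m+1}\Big],$$

which is positive because $(\rho_m+1)^2>4>\rho_m^3$. A concave function lies above its chord. Hence the integral of $G$ with respect to $\ln q$, from $q=1$ to any point of $(1,\rho_m]$, is positive. With (12), this proves (11).

Consider now the separatrix of the planar saddles, for $0\le\alpha<1$. Put $\Gamma_g=g(L_g)$. On $[L_g,1)$ the function $f$ decreases from a value above $\Gamma_g$ to zero, with nonzero derivative. It equals $\Gamma_g$ at a single point $L_*$. The curve

$$\cos^2\phi=\frac{\Gamma_g^2-g^2}{f^2-g^2},\qquad L_g<L\le L_*,\quad |\phi|<\frac\pi2, \tag{13}$$

contains no equilibrium, so it is a single orbit joining the two saddles. Its translate by $\pi$ in $\phi$ closes a cycle. We parametrize (13) by the time of the Hamiltonian $\Gamma^2$, which has the same orbits as $\Gamma$, and set $t=0$ at $\phi=0$.

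We use the following criterion. It goes back to Lerman [13] and was developed in [14]. The form for heteroclinic orbits is given in Sec. 2.1 of [15].

*Let an analytic Hamiltonian with two degrees of freedom have an invariant canonical plane. Suppose that this plane contains two saddle-centers, hyperbolic within the plane, and an orbit joining them. Suppose that the quadratic Hamiltonian normal to the plane is the same multiple of $|\zeta|^2$ at both points, with frequency $\Omega$. Solutions of the normal variational equation then behave as $\zeta_\pm\exp(i\Omega t)$ for $t\to\pm\infty$. If $|\zeta_+|^2-|\zeta_-|^2$ has a simple zero as a function of $\arg\zeta_-$, then sufficiently small periodic orbits of equal energy around the two points are joined by a heteroclinic orbit that is transverse in the energy surface.*

Write $\zeta_+=\mathcal T\zeta_-+\mathcal R\bar\zeta_-$. Area preservation gives $|\mathcal T|^2-|\mathcal R|^2=1$, and so

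$$|\zeta_+|^2-|\zeta_-|^2=2|\mathcal R|^2|\zeta_-|^2+2\,\mathrm{Re}\,(\mathcal T\bar{\mathcal R}\zeta_-^2).$$

Since $|\mathcal T|>|\mathcal R|$, this has simple zeros exactly when the reflection coefficient $\mathcal R$ is nonzero.

Let $\mu_\infty,\nu_\infty>0$ be the values of $\mu,\nu$ at the saddles, and define

$$\zeta=\sqrt{\alpha\nu_\infty}\,\Phi+i\sqrt{\mu_\infty}\,M,\qquad \Omega=2\sqrt{\alpha\mu_\infty\nu_\infty},\qquad a=\frac{\nu}{\nu_\infty},\qquad b=\frac{\mu}{\mu_\infty}.$$

By (9), the normal variational equation along (13) is, for $Z=\zeta\exp(-i\Omega t)$,

$$\dot Z=\frac{i\Omega}2(a+b-2)\,Z+\exp(-2i\Omega t)\Big[\frac{i\Omega}2(a-b)+\frac{2\alpha^2C_{12}}{L}\Big]\bar Z. \tag{14}$$

The saddles are nondegenerate for every $\alpha\in[0,1)$, including $\alpha=0$. The points $L_g$ and $L_*$ are analytic in $\alpha$ by the implicit function theorem. By the stable manifold theorem, the orbit (13) is then analytic in $\alpha$. Moreover $a-1$, $b-1$ and $C_{12}$ decay exponentially in $|t|$, uniformly in a complex neighborhood of each such $\alpha$.

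In a small enough neighborhood this decay dominates the factors $\exp(\pm2i\Omega t)$. The iterated-integral series for (14) and its conjugate equation therefore converges uniformly. Thus $\mathcal R$ is an analytic function of $\sqrt\alpha$ near every point of $[0,1)$.

For small $\alpha$ the coefficients of (14) have integrals of order $\sqrt\alpha$ in absolute value. The first term of the series gives

$$\mathcal R=\frac{i\Omega}2\int_{-\infty}^{\infty}(a-b)\big|_{\alpha=0}\,dt+O(\alpha).$$

At $\alpha=0$ we have $L_g=L_m$. Along the separatrix, $C_{11}=\Gamma^2=B_m^2$, so $a=AB/(A_mB_m)$ and $b=L_m^2/L^2$. Therefore

$$\mathcal R=i\sqrt\alpha\;\frac{B_m\sqrt{A_mB_m}}{L_m}\int_{-\infty}^{\infty}\frac{L^2AB-L_m^2A_mB_m}{L^2A_mB_m}\,dt+O(\alpha). \tag{15}$$

On this separatrix $L>L_m$ and $A\ge B_m$. By (11), the integrand is strictly positive. Hence $\mathcal R$ is not identically zero, and its zeros cannot accumulate anywhere in $[0,1)$. Let $\mathcal E_s$ be the set of its zeros in $(0,1)$.

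The Hamiltonian (8) has period $\pi$ in $\phi$. For $\alpha\notin\mathcal E_s$ the criterion therefore applies to both halves of the cycle. By (10), the small periodic orbits have $\Gamma$ slightly below $\Gamma_g$. On each such level we get a transverse heteroclinic cycle, and hence transverse homoclinic orbits [15].

A transverse homoclinic orbit implies a horseshoe. It also forces every analytic integral to be constant on that component of the level [16]. This holds for an interval of levels, so any analytic integral is functionally dependent on $\Gamma$. This proves (II).

We now return to the exact Hamiltonian (1). Let $Y=(\phi,L,\Phi,M)$ range over a compact part of our coordinate chart on which $\Gamma>0$. The horseshoes lie near the cycle, so they belong to such a set. For $J$ near 1 the nonresonant denominators are bounded away from zero. One averaging step [17], which changes the variables by $O(F)$, brings (1) to $\mathcal H_r+O(F^2)$. The remainder is analytic and $2\pi$-periodic in $t$.

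Put $h(J)=-1/(2J^2)-J$ and $\chi=s\hat\theta-\beta$, and let $X_\Gamma$ be the Hamiltonian vector field of $\Gamma$ in $Y$. Then

$$\dot J=sF\Gamma\sin\chi+O(F^2),\qquad \dot Y=FX_\Gamma+O(F|\chi|+F^2). \tag{16}$$

Introduce the detuning

$$\Delta=s\,h'(J)+F\,(s\,\partial_J\Gamma-X_\Gamma\cdot\nabla_Y\beta)$$

and the positive function $\kappa=-s^2h''(J)\,\Gamma$. They satisfy

$$\dot\chi=\Delta+O(F|\chi|+F^2),\qquad \dot\Delta=-F\kappa\sin\chi+O(F^2),\qquad \dot\kappa=O(F). \tag{17}$$

Let $W=\Delta^2/2+F\kappa(1-\cos\chi)$. While $|\chi|\le\pi/2$, Eq. (17) gives

$$|\dot W|\le C\,(FW+F^2\sqrt W),$$

where $C$ denotes constants independent of $F$.

Start the electron at the center of the island, so that $W(0)=O(F^2)$. Gronwall's inequality gives $\sqrt W\le CF\exp(CFt)$. This bounds $\chi$ and $J-1$. A second application, to (16), gives

$$|J-1|+|\chi|+|Y(t)-Y_{\rm sec}(t)|\le C\sqrt F\exp(CFt), \tag{18}$$

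where $Y_{\rm sec}$ is the secular orbit with the same initial ellipse. For small $c_0$ and $F$, the right side is below $F^{1/4}$ up to $t=c_0F^{-1}\ln(1/F)$. The solution thus stays in the region where the estimates hold. The constants are uniform over the horseshoe, which proves the first part of (III).

Next take a counter-rotating equilibrium that is nondegenerate within the plane. The averaged potential $\Gamma\cos\chi$ then has a nondegenerate critical point in $(\hat\theta,\phi,L)$, and $h''\ne0$. Put $J=1+Fj$, and divide the increments of $(\hat\theta,J,\phi,L)$ over a time $2\pi$ by $F$. At $F=0$ the resulting map has a nondegenerate zero. The implicit function theorem gives an exact planar orbit of period $2\pi$, within $O(F)$ of the resonant Kepler orbit. This is Poincaré's continuation argument (compare [9]).

By the symmetry $z\to-z$, the variations of $(\Phi,M)$ decouple along this orbit. Since $\chi=O(F)$, their Hamiltonian is $F$ times (10), up to $O(F^2)$. The out-of-plane multipliers are therefore real and equal to

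$$\exp(\pm2\pi\lambda_F),\qquad \lambda_F=\lambda+O(F^2)>0. \tag{19}$$

To see what this means for wavepackets, fix such an $F$. Let $(\mathbf r_0,\mathbf p_0)$ be the point of the orbit at $t=0$. For any normalized profile $u\in L^2(\mathbb R^3)$, put

$$\Psi_n(\mathbf r)=n^{3/4}\exp[in\,\mathbf p_0\cdot(\mathbf r-\mathbf r_0)]\;u\big(\sqrt n\,(\mathbf r-\mathbf r_0)\big).$$

Let $U$ be the exact quantum propagator over the time $2\pi$, which is $s$ microwave periods. Let $\mathcal M$ be the quantum propagator of the motion linearized about the orbit. We claim that

$$\lim_{n\to\infty}|\langle\Psi_n,U^\ell\Psi_n\rangle|=|\langle u,\mathcal M^\ell u\rangle|\ \longrightarrow\ 0\qquad(\ell\to\infty). \tag{20}$$

The equality is Hepp's semiclassical limit [18]. For a Schwartz function $u$, evolve the packet with the quadratic expansion of (1) about the orbit. Cut it off smoothly outside a fixed neighborhood of the classical position that excludes the nucleus. The result solves the Schrödinger equation up to $O(n^{-3/2})$. Duhamel's formula gives an error $O(n^{-1/2})$ at fixed $\ell$, and density extends the limit to every $u$.

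For the limit in $\ell$, note that $\mathcal M=\mathcal M_{xy}\otimes\mathcal M_z$. By (19), $\mathcal M_z$ is, up to a phase, unitarily equivalent to a dilation by the factor $\exp(2\pi\lambda_F)$. Powers of a dilation tend weakly to zero. The same then holds for powers of $\mathcal M$, as one checks on product vectors.

A nonspreading packet would keep the overlap in (20) equal to 1 for every $\ell$. No choice of profile does so, and this completes the proof of (III).

For orientation, take the packet shown in Fig. 3 of [7], which has $s=2$, $\alpha=0.1$, $F=0.03$ and $L\approx-0.6$. With the tabulated values $\mathcal J_2(1.6)\approx0.257$ and $\mathcal J_2'(1.6)\approx0.249$, Eq. (4) gives a growth time of about 180 microwave periods. This is comparable with the in-plane tunneling time quoted there. It is a leading-order estimate only, since we have not bounded the $O(F^2)$ correction at this amplitude.

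In conclusion, the third dimension changes the picture of [7] in two ways. Of the planar wavepacket orbits, only the co-rotating pair remains stable, and the packet displayed in [7] belongs to an unstable family. In addition, the integrable angular motion, on which the planar quantization rests, acquires horseshoes at arbitrarily small ellipticity.

Our results have some limits. We have not shown that $\mathcal E_s$ is empty, and we have not treated $s=1$. The horseshoes belong to the secular flow, and for the exact equations we control them only over the time given in (III). Equation (20) concerns packets of size $\sqrt\hbar$ and does not exclude broader states with enhanced density near the unstable orbit.

Finally, it was remarked in [7] that the planar angular motion has the same topology for all $s\ge2$. At fixed $\alpha$ this is not so. For each $s$, the nondegenerate maximum of $A$ at negative $L$ persists for small $\alpha$ and gives counter-rotating islands. We show that such islands require

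$$\alpha<\frac4{3s}. \tag{21}$$

Replacing $L$ by $|L|$, the center of such an island satisfies $DA=\alpha DB$. By (7), $DA<\rho\,DB$ with $\rho>1$, so both derivatives must be positive. By (5), this means $T<1$ and $\gamma:=\rho/(sL)>1$.

The inequality $\psi<0$ is equivalent to $\rho^2(T+L^2)<1+T$. Here $T=s^2L^4\gamma$ and $\rho^2=\gamma T/L^2$, so it gives $T<L$. Since also $T>s^2L^4$, we get $T<L<s^{-2/3}\le2^{-2/3}$. The same inequality gives $s^2\tau^2\gamma^3=\rho^2T<1+T$. Therefore

$$\alpha=\frac{DA}{DB}=\frac{\tau(\gamma-1)}{1-T}<\frac{\gamma-1}{\gamma^{3/2}}\,\frac{\sqrt{1+T}}{s(1-T)}<\frac{2}{3\sqrt3}\,\frac{\sqrt{1+2^{-2/3}}}{s\,(1-2^{-2/3})}<\frac4{3s}.$$

Thus, even in the planar model, a field of given nonzero ellipticity supports counter-rotating islands at only finitely many resonances.

---

[1] J. E. Bayfield and P. M. Koch, Phys. Rev. Lett. **33**, 258 (1974); P. M. Koch and K. A. H. van Leeuwen, Phys. Rep. **255**, 289 (1995).

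[2] I. Bialynicki-Birula, M. Kaliński, and J. H. Eberly, Phys. Rev. Lett. **73**, 1777 (1994).

[3] A. Buchleitner and D. Delande, Phys. Rev. Lett. **75**, 1487 (1995).

[4] H. Maeda and T. F. Gallagher, Phys. Rev. Lett. **92**, 133004 (2004); H. Maeda, J. H. Gurian, and T. F. Gallagher, Phys. Rev. Lett. **102**, 103001 (2009).

[5] A. Buchleitner, D. Delande, and J. Zakrzewski, Phys. Rep. **368**, 409 (2002).

[6] K. Sacha and J. Zakrzewski, Phys. Rev. A **58**, 3974 (1998), arXiv:chao-dyn/9810004.

[7] K. Sacha and J. Zakrzewski, Phys. Rev. A **59**, 1707 (1999), arXiv:chao-dyn/9811017.

[8] K. Sacha, J. Zakrzewski, and D. Delande, Ann. Phys. (N.Y.) **283**, 141 (2000), arXiv:nlin/0002014; see also Phys. Rev. Lett. **83**, 2922 (1999).

[9] A. Boscaggin and R. Ortega, *Periodic solutions of a perturbed Kepler problem in the plane: from existence to stability*, arXiv:1703.07857.

[10] K. Sheng, X. Sun, and Y. Wang, *Bifurcations of the resonant equilibria in the periodically forced Stark problem*, arXiv:2612.33479.

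[11] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge University Press, 1944), Chap. VIII.

[12] D. Ruiz-Antolín and J. Segura, *A new type of sharp bounds for ratios of modified Bessel functions*, arXiv:1606.02008.

[13] L. M. Lerman, Selecta Math. Soviet. **10**, 297 (1991).

[14] C. Grotta Ragazzo, Commun. Math. Phys. **166**, 255 (1994); K. Yagasaki, Arch. Ration. Mech. Anal. **154**, 275 (2000); T. Sakajo and K. Yagasaki, J. Nonlinear Sci. **18**, 485 (2008).

[15] K. Yagasaki and S. Yamanaka, SIGMA **15**, 049 (2019), arXiv:1907.01161.

[16] J. Moser, *Stable and Random Motions in Dynamical Systems* (Princeton University Press, 1973), Chap. III.

[17] V. I. Arnold, V. V. Kozlov, and A. I. Neishtadt, *Mathematical Aspects of Classical and Celestial Mechanics*, 3rd ed. (Springer, Berlin, 2006).

[18] K. Hepp, Commun. Math. Phys. **35**, 265 (1974).
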